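\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{lmodern,mathrsfs,amsmath,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sX}{{\mathscr X}}
\newcommand{\sY}{{\mathscr Y}}
\newcommand{\sO}{{\mathscr O}}
\newcommand{\sF}{{\mathscr F}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Zl}{{\Z_\ell}}
\newcommand{\Ql}{{\Q_\ell}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hZl}{\mathbin{\widehat{\otimes}}\Zl}

\title[Double curves and zero-cycles over local fields]{Double curves and the cycle class map\\ for zero-cycles over local fields}
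\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Esnault and Wittenberg on the injectivity of the integral $\ell$-adic cycle class map for zero-cycles on surfaces over local fields of residue characteristic $\neq\ell$. An identity between intersection numbers of double curves replaces the local invariant cycle theorem and the accompanying analysis of weights. An appendix proves directly the case of the theorem of Saito and Sato which is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be an excellent henselian discrete valuation ring with finite residue field~$k$ and quotient field~$K$, and let $\ell$ be a prime number invertible in~$k$. Zero-cycles on a smooth projective $K$-variety $X$ of dimension~$d$ have classes in \'etale cohomology, and one would like to know how much is lost through the resulting map
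\[
\psi_{0,X}:\CH_0(X)\hZl\longrightarrow H^{2d}(X,\Zl(d)),
\]
where $M\hZl$ stands for $\varprojlim M/\ell^nM$.

For curves nothing is lost, by Kummer theory. For surfaces, Parimala and Suresh~\cite{PS} found an example in which $\psi_{0,X}$ has a kernel. In the positive direction, Saito~\cite{Sa91} proved injectivity on torsion for surfaces of geometric genus zero over a $p$-adic field whose Albanese variety has potentially good reduction. Esnault and Wittenberg \cite[Theorem~3.1 and Remark~3.2]{EW} replaced the restriction on the genus with a condition on a model. To state their theorem, let $\sX$ be an irreducible regular scheme, proper and flat over~$R$, whose generic fiber~$X$ is a smooth surface. Write its special fiber as $A=\sum_{i\in I}m_iA_i$, where the $A_i$ are the irreducible components, and suppose that $A_{\mathrm{red}}$ has simple normal crossings.

\begin{thmintro}[Esnault--Wittenberg; see Theorem~\ref{th:generic}]
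\label{thm:A}
Suppose that the Tate conjecture holds for each $A_i$ and that the Albanese variety of $X$ has potentially good reduction. Then
\[
\psi_{0,X}:\CH_0(X)\hZl\longrightarrow H^4(X,\Zl(2))
\]
is injective. Moreover, the left kernel of the pairing $\CH_0(X)\times\Br(X)\{\ell\}\to\Q/\Z$ is the maximal $\ell$-divisible subgroup of $\CH_0(X)$.
\end{thmintro}

The purpose of this note is to give a simpler proof of Theorem~\ref{thm:A}. The only proof known to us is the original one; the recent extension to open surfaces by Krishna and Rathore~\cite{KR} takes the theorem as an input. The results of~\cite{EW} over strictly local fields are not considered here.

We keep one idea of~\cite{EW}: by a theorem of Saito and Sato~\cite{SS} on the $1$-cycles of~$\sX$, it is enough to show that $H^4_A(\sX,\Zl(2))$ is generated by curves lying on~$A$. Esnault and Wittenberg dualize this assertion, pass from $\Ql/\Zl$ to $\Ql$, and treat the two graded pieces of $H^3(A,\Ql(1))$ separately. Both pieces require Deligne's theory of weights. One also requires the partial semisimplicity of Frobenius. The other requires the local invariant cycle theorem of Rapoport and Zink~\cite{RZ}, extended to non-reduced fibers by de~Jong's alterations. We use none of these tools to prove the following statement, in which $\Gamma$ denotes the dual complex of~$A$.

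\begin{thmintro}[Theorem~\ref{th:special}]
\label{thm:B}
If the Tate conjecture holds for each $A_i$ and $H^1(\Gamma,\Q)=0$, the $\Zl$-module $H^4_A(\sX,\Zl(2))$ is generated by the classes of the curves lying on~$A$.
\end{thmintro}

An obstruction to Theorem~\ref{thm:B} is a $1$-cochain on~$\Gamma$ which defines, on each~$A_i$, a numerically trivial combination $D_i$ of double curves. The triple point formula expresses $-\sum_i(D_i^2)/m_i$ as a sum of squares indexed by the triangles of~$\Gamma$. This forces the cochain, suitably rescaled, to be a cocycle. It is then a coboundary, and it vanishes by the minimum principle. This is carried out in~\S\ref{sec:special}. In~\S\ref{sec:generic} we check that the hypothesis on the Albanese variety implies $H^1(\Gamma,\Q)=0$, and we deduce Theorem~\ref{thm:A}.

A reader who quotes the theorem of Saito and Sato, as is done in~\cite{EW}, may stop there. So that no difficulty is left in this citation, the appendix proves the part of it that we use, without assuming $\sX$ projective. The main tools there are the Merkurjev--Suslin theorem, Deligne's upper bound on weights, and resolution of singularities in dimension~$2$. For other approaches to the theorem of Saito and Sato, see Bloch's appendix to~\cite{EW}, as well as \cite{KEW} and~\cite{KR}.

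Several further ideas are borrowed. The resolution~\eqref{eq:resolution}, and the role of torsion-freeness in reaching integral coefficients, appear in a dual form in \cite[Lemma~3.5]{EW}. The triple point formula is classical \cite[Corollary~2.4.2]{Pe}. For reduced fibers, the identity~\eqref{eq:squares} is an explicit form of the anticommutation of restriction and Gysin maps in the weight spectral sequence of~\cite{RZ}. The minimum principle is a standard proof of Zariski's lemma. Our contribution is the remark that these elementary facts suffice. The sources of the appendix are indicated at its beginning.

\bigskip
\emph{Notation.}
The symbols $R$, $k$, $K$, $\ell$, $\sX$, $X$, $A$, $A_i$, $m_i$ keep the meaning given to them before Theorem~\ref{thm:A}. After replacing $R$ with $H^0(\sX,\sO_\sX)$, we assume that $X$ is geometrically connected. A bar denotes extension of scalars to a separable closure. Degrees and intersection numbers are computed over~$k$. We write $M\{\ell\}$ for the $\ell$-primary torsion subgroup of~$M$. The Tate conjecture for~$A_i$ is the surjectivity of $\Pic(A_i)\otimes\Ql\to H^0(k,H^2(\bar A_i,\Ql(1)))$.

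Cohomology is \'etale. For $R$-schemes of finite type, the groups with coefficients in $\Z/\ell^n\Z(j)$ are finite. Their inverse limits, which define cohomology with coefficients in $\Zl(j)$, are finitely generated over~$\Zl$ and inherit the usual exact sequences. We fix a generator $\chi$ of $H^1(k,\Zl)\simeq\Zl$ and denote its pull-backs by the same letter. Two standard facts will be used repeatedly.
\begin{enumerate}
\item[(P)] If $Z\subset\sX$ is a regular closed subscheme of pure codimension~$r$, then
\[
H^q_Z(\sX,\Z/\ell^n\Z(2))=H^{q-2r}(Z,\Z/\ell^n\Z(2-r)),
\]
and enlarging the support corresponds to the Gysin map (absolute purity~\cite{Fu}). The same holds on open subsets of~$\sX$. Cycle classes are defined through these isomorphisms, see \cite[\S1]{SS}.
\item[(F)] On the rational $\ell$-adic Tate module of an abelian variety over a finite field, $1$ is not an eigenvalue of the Frobenius endomorphism~$\varphi$. Indeed, $\varphi-1$ is an isogeny.
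\end{enumerate}

\section{One-cycles on the special fiber}
\label{sec:special}

A \emph{double curve} is a connected component of $A_i\cap A_j$ for some $i\neq j$. A \emph{triple point} is a closed point lying on three of the~$A_i$. The dual complex $\Gamma$ has a vertex for each~$A_i$, an edge for each double curve~$C$ and a triangle for each triple point~$P$. We orient it by ordering~$I$. For any abelian group~$\Lambda$, the alternating sums of restriction maps form an exact sequence of sheaves on~$\sX$
\begin{equation}
\label{eq:resolution}
0\longrightarrow\Lambda_A\longrightarrow\bigoplus_i\Lambda_{A_i}\longrightarrow\bigoplus_C\Lambda_C\longrightarrow\bigoplus_P\Lambda_P\longrightarrow0,
\end{equation}
where $\Lambda_Z$ is the direct image of the constant sheaf on~$Z$. The global sections of the three direct sums form the cochain complex of $\Gamma$ with coefficients in~$\Lambda$, whose differential we denote by~$\delta$.

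\begin{thm}
\label{th:special}
If the Tate conjecture holds for each $A_i$ and $H^1(\Gamma,\Q)=0$, the cycle class map $\psi_{1,A}:\CH_1(A)\hZl\to H^4_A(\sX,\Zl(2))$ is surjective.
\end{thm}

\subsection{Numerical relations between double curves}

To a $1$-cochain $c=(c_C)$ on~$\Gamma$ and to $i\in I$ we attach the divisor
\[
D_i(c)=\sum_{C\subset A_i}\pm\,c_C\,C
\]
on~$A_i$, where the sign of a double curve $C\subset A_i\cap A_j$ is $+$ if $i<j$ and $-$ if $i>j$.

\begin{lem}
\label{lem:squares}
Suppose that $H^1(\Gamma,\Q)=0$, and let $c$ be a $1$-cochain with values in~$\Ql$. If $(D_i(c)\cdot E)=0$ for every $i$ and every curve $E\subset A_i$, then $c=0$.
\end{lem}

\begin{proof}
The hypothesis on $c$ is a system of linear equations with integer coefficients, so we may suppose that $c$ has values in~$\Q$. Write $D_i=D_i(c)$. For a double curve $C\subset A_i\cap A_j$ and a triple point $P\in A_i\cap A_j\cap A_h$, put
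\[
a_C=\frac{c_C}{m_im_j},\qquad w_P=m_im_jm_h\deg(P).
\]
We claim that
\begin{equation}
\label{eq:squares}
\sum_i\frac{(D_i^2)_{A_i}}{m_i}=-\sum_Pw_P\,(\delta a)_P^2.
\end{equation}

On a double curve $C\subset A_i\cap A_j$, the line bundles $\sO_\sX(A_j)$ and $\sO_\sX(A_i)$ have degrees $(C^2)_{A_i}$ and $(C^2)_{A_j}$. The other components of~$A$ cut $C$ transversally in the triple points. As $\sO_\sX(A)$ is trivial, its degree on~$C$ vanishes. Multiplying this relation by $m_im_j$ gives the triple point formula
\[
(m_im_j)^2\left(\frac{(C^2)_{A_i}}{m_i}+\frac{(C^2)_{A_j}}{m_j}\right)=-\sum_{P\in C}w_P.
\]
Now expand the left-hand side of~\eqref{eq:squares}. By this formula, the self-intersections contribute $-\sum_C\sum_{P\in C}w_Pa_C^2$. Distinct double curves on a component meet only at triple points, and do so transversally. Thus all terms may be grouped according to triple points. Let $P\in A_i\cap A_j\cap A_h$ with $i<j<h$. Let $x$, $y$, $z$ be the values of~$a$ on the double curves through~$P$ contained in $A_i\cap A_j$, $A_j\cap A_h$, $A_i\cap A_h$ respectively. The cross terms at~$P$ are $2w_Pxz$ on~$A_i$, $-2w_Pxy$ on~$A_j$, and $2w_Pyz$ on~$A_h$. The total contribution of~$P$ is therefore
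\[
-w_P(x^2+y^2+z^2+2xy-2xz-2yz)=-w_P(x+y-z)^2,
\]
which proves~\eqref{eq:squares}.

By hypothesis the left-hand side of~\eqref{eq:squares} is zero, so $\delta a=0$. Since $H^1(\Gamma,\Q)=0$, we have $a=\delta b$ for some $b\in\Q^I$. The coefficient in~$D_i$ of a double curve $C\subset A_i\cap A_j$ is then $m_im_j(b_j-b_i)$, whatever the order of $i$ and~$j$.

Suppose $c\neq0$. Among the indices $i$ with $D_i\neq0$, choose one for which $b_i$ is smallest. If $C\subset A_i\cap A_j$ occurs in~$D_i$, it also occurs in~$D_j$, so that $b_j\geq b_i$. Hence $D_i$ is effective and nonzero. It then has positive intersection with an ample divisor on the smooth proper surface~$A_i$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{th:special}}

Take $\Lambda=\Z$ in~\eqref{eq:resolution}, and cut it into two short exact sequences by means of $\sF=(\bigoplus_i\Z_{A_i})/\Z_A$. Apply the functors $\Ext^q(-,\Z/\ell^n\Z(2))$, which send $\Z_Z$ to $H^q_Z(\sX,\Z/\ell^n\Z(2))$. Using~(P) and passing to the limit, we obtain exact sequences
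\begin{gather*}
\bigoplus_iH^2(A_i,\Zl(1))\longrightarrow H^4_A(\sX,\Zl(2))\longrightarrow M\xrightarrow{\ \gamma\ }\bigoplus_iH^3(A_i,\Zl(1)),\\
0\longrightarrow\bigoplus_CH^1(C,\Zl)\longrightarrow M\longrightarrow\bigoplus_PH^0(P,\Zl(-1)),
\end{gather*}
where $M=\varprojlim\Ext^5(\sF,\Z/\ell^n\Z(2))$. The groups $H^0(P,\Zl(-1))$ vanish because $k$ is finite. Thus $M=\bigoplus_CH^1(C,\Zl)$, and $\gamma$ is the alternating sum of the Gysin maps.

We claim that $\gamma$ is injective. Since $H^1(C,\Zl)$ is torsion-free, this may be checked with $\Ql$-coefficients. By~(F) for the Jacobian of~$C$ and the Hochschild--Serre spectral sequence, $H^1(C,\Ql)=\Ql\chi$. An element of $M\otimes\Q$ can therefore be written as $(c_C\chi)_C$ for a $1$-cochain~$c$. Its image in $H^3(A_i,\Ql(1))$ is $[D_i(c)]\cup\chi$, up to sign. If we take the cup-product with the class of a curve $E\subset A_i$ and push forward to $H^1(k,\Ql)$, we find $(D_i(c)\cdot E)\,\chi$. The claim now follows from Lemma~\ref{lem:squares}.

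Hence $H^4_A(\sX,\Zl(2))$ is generated by the images of the groups $H^2(A_i,\Zl(1))$. These are generated by curves, under the Tate conjecture. Indeed, the cokernel of $\Pic(A_i)\hZl\to H^2(A_i,\Zl(1))$ is the Tate module of $\Br(A_i)$, so it is torsion-free. It is also torsion, since $H^2(A_i,\Ql(1))$ injects into $H^0(k,H^2(\bar A_i,\Ql(1)))$ by~(F) for the Picard variety of~$A_i$. \qed

\section{Zero-cycles on the generic fiber}
\label{sec:generic}

We now prove Theorem~\ref{thm:A}, in a slightly more general form.

\begin{thm}
\label{th:generic}
Suppose that the Tate conjecture holds for each~$A_i$. Suppose that the Albanese variety of~$X$ has potentially good reduction or, more generally, that $H^1(\Gamma,\Q)=0$. Then $\psi_{0,X}$ is injective, and the left kernel of the pairing $\CH_0(X)\times\Br(X)\{\ell\}\to\Q/\Z$ is the maximal $\ell$-divisible subgroup of $\CH_0(X)$.
\end{thm}

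\subsection{The Albanese variety and the dual complex}

\begin{lem}
\label{lem:albanese}
If the Albanese variety of $X$ has potentially good reduction, then $H^1(\Gamma,\Q)=0$.
\end{lem}

\begin{proof}
The space $H^1(\bar X,\Ql)$ is dual to the rational Tate module of the Albanese variety. Applying~(F) to the reduction of this variety over a finite extension of~$K$, we see that $H^0(K,H^1(\bar X,\Ql))=0$. Hence $H^1(X,\Ql)=H^1(K,\Ql)$, and this space is the line $\Ql\chi$ because $\ell$ is invertible in~$k$. By proper base change and the normality of~$\sX$, the space $H^1(A,\Ql)=H^1(\sX,\Ql)$ injects into $H^1(X,\Ql)$. It is therefore spanned by~$\chi$. As $\chi$ is nonzero on every closed point of~$A$, the map
\[
H^1(A,\Ql)\longrightarrow\bigoplus_iH^1(A_i,\Ql)
\]
is injective. Its kernel is $H^1(\Gamma,\Ql)$, by~\eqref{eq:resolution} with $\Lambda=\Z/\ell^n\Z$.
\end{proof}

\begin{rmk}
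Only the vanishing of $H^0(K,H^1(\bar X,\Ql))$ was used. Thus Theorem~\ref{th:generic} also covers, for instance, the case where the Albanese variety is an elliptic curve with non-split multiplicative reduction. For earlier work beyond potentially good reduction, in geometric genus zero, see~\cite{Sato}.
\end{rmk}

\subsection{Proof of Theorem~\ref{th:generic}}

Consider the commutative diagram
\[
\begin{CD}
\CH_1(A)\hZl @>>> \CH_1(\sX)\hZl @>>> \CH_0(X)\hZl\\
@VV{\psi_{1,A}}V @VV{\psi_{1,\sX}}V @VV{\psi_{0,X}}V\\
H^4_A(\sX,\Zl(2)) @>>> H^4(\sX,\Zl(2)) @>>> H^4(X,\Zl(2)).
\end{CD}
\]
The bottom row is exact. The top row is a complex whose second arrow is onto, since completion preserves surjections. The map $\psi_{1,A}$ is surjective by Lemma~\ref{lem:albanese} and Theorem~\ref{th:special}. The map $\psi_{1,\sX}$ is injective: this is the theorem of Saito and Sato, see Theorem~\ref{th:model}.

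Let $z\in\operatorname{Ker}(\psi_{0,X})$, and lift it to $\tilde z\in\CH_1(\sX)\hZl$. The class of $\tilde z$ comes from $H^4_A(\sX,\Zl(2))$. After modifying $\tilde z$ by an element of $\CH_1(A)\hZl$, we may suppose that this class vanishes. Then $\tilde z=0$, and so $z=0$. Thus $\psi_{0,X}$ is injective.

The second assertion is a translation of the first. By Poincar\'e duality and local duality, the cup-product pairing
\[
H^4(X,\Z/\ell^n\Z(2))\times H^2(X,\Z/\ell^n\Z(1))\longrightarrow\Z/\ell^n\Z
\]
is perfect \cite[Lemma~2.9]{Sa89}. Its value on the class of a zero-cycle~$z$ and on~$\alpha$ is the pairing of~$z$ with the image of~$\alpha$ in $\Br(X)$. So $z$ is orthogonal to $\Br(X)\{\ell\}$ if and only if $\psi_{0,X}(z)=0$, that is, if and only if $z\in\bigcap_n\ell^n\CH_0(X)$. By Theorem~\ref{th:model}, the group $\CH_0(X)$ is finitely generated modulo an $\ell$-divisible subgroup. This intersection is therefore an extension of a finite group of order prime to~$\ell$ by an $\ell$-divisible group. Hence it is the maximal $\ell$-divisible subgroup. \qed

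\appendix
\section{The theorem of Saito and Sato in relative dimension two}

Neither the Tate conjecture nor the Albanese variety plays a role in this appendix.

\begin{thm}[{cf.\ \cite[Theorem~1.16 and \S9]{SS}}]
\label{th:model}
Let $\Delta$ be the maximal $\ell$-divisible subgroup of $\CH_1(\sX)$. The group $\CH_1(\sX)/\Delta$ is finitely generated, and the cycle class map $\psi_{1,\sX}:\CH_1(\sX)\hZl\to H^4(\sX,\Zl(2))$ is injective.
\end{thm}

We separate the torsion from the rest, as Saito and Sujatha did for zero-cycles on surfaces (see \cite[\S2]{CT}). Modulo torsion, we follow Bloch \cite[Appendix~A]{EW} in placing a cycle on a relative curve. As denominators are now allowed, Mumford's correction by exceptional curves spares us the need to move the cycle off the double curves or to make its support regular. For the torsion, we adapt the method of Bloch and of Colliot-Th\'el\`ene, Sansuc and Soul\'e~\cite{CTSS}.

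\subsection{Cycles of degree zero}

Intersection with the divisors~$A_i$ defines a homomorphism $\deg:\CH_1(\sX)\to\Z^I$, see \cite[\S20.1]{Ful}. An integral curve on~$\sX$ is \emph{horizontal} if it is not contained in~$A$. It is then local, since $R$ is henselian, so it lies in any open set which contains its closed point. Let $x_i$ be a closed point of~$A_i$ lying on no other component. Lifting a regular system of parameters of $\sO_{A_i,x_i}$ produces a regular horizontal curve $T_i$ which meets $A_i$ transversally at~$x_i$ and is disjoint from the other components. We call it a \emph{transversal} through~$x_i$.

\begin{lem}
\label{lem:degreezero}
If $z\in\CH_1(\sX)$ and $\deg(z)=0$, a nonzero multiple of $z$ lies in~$\Delta$.
\end{lem}

\begin{proof}
We first reduce to a horizontal cycle supported in an affine open set. An integral curve $E\subset A$ lies on a prime divisor $Y\not\subset A$ which is regular at the generic point of~$E$. By weak approximation, some rational function~$h$ on the normalization of~$Y$ has order~$1$ along~$E$ and order~$0$ along the other components of the special fiber. Then $E-\dv(h)$ is horizontal. So we may represent $z$ by a horizontal cycle. Cover $\sX$ by finitely many affine open sets~$V_s$ and write $z=\sum z_s$, with $z_s$ horizontal and supported in~$V_s$. For each~$i$, choose a transversal~$T_i$ through a point of~$A_i$ which lies in every $V_s$ that meets~$A_i$. The cycle
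\[
z_s-\sum_i\frac{(z_s\cdot A_i)}{(T_i\cdot A_i)}\,T_i
\]
has degree zero and is supported in~$V_s$, and these cycles add up to~$z$. After clearing denominators, we may thus suppose that $z$ is horizontal and that its support~$Z$ lies in an affine open set~$V$.

By pull-back and push-forward, we are free to replace $R$ with a finite unramified extension. In particular, we may suppose the $A_i$ geometrically irreducible. Let $u_1,\dots,u_r$ generate the ideal of~$Z$ in $\sO(V)$, and let $t_0=1,t_1,\dots,t_e$ generate $\sO(V)$ as an $R$-algebra. The products $u_\lambda t_\mu$ define an immersion of $V\setminus Z$ into a projective space. Apply Bertini's theorem over~$\bar k$ \cite[\S6]{Jo}, enlarge $R$ again, and lift the coefficients of a general hyperplane. We obtain a function $g\in\sO(V)$, vanishing on~$Z$, which cuts out on each nonempty $A_i\cap(V\setminus Z)$ a smooth irreducible curve contained in no other component of~$A$. Let $\eta_i$ be the generic point of this curve.

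The reduced closure of $\{g=0\}$ in~$\sX$ is flat over~$R$, of pure dimension~$2$, and regular at each~$\eta_i$. Let $\sY$ be a resolution of its singularities~\cite{Li78}, with special fiber~$B$, and let $f:\sY\to\sX$ be the natural map. The irreducible components of~$B$ are of three kinds:
\begin{enumerate}
\item for each $i$ such that $A_i$ meets~$V$, a single curve $B_i$ above~$\eta_i$;
\item curves contracted to points of~$V$;
\item curves disjoint from $f^{-1}(V)$.
\end{enumerate}
Write $z=f_*y$, where $y$ is a $\Q$-divisor on~$\sY$ supported in $f^{-1}(V)$. The intersection matrix of the curves of the second kind is negative definite \cite[Lemma~14.1]{Li69}. Adding to~$y$ a rational combination of them, which does not change~$f_*y$, we make $y$ orthogonal to all of them. It is also orthogonal to the curves of the third kind. As $f^*A_i-B_i$ is made of curves of these two kinds, the projection formula gives
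\[
(y\cdot B_i)=(y\cdot f^*A_i)=(z\cdot A_i)=0.
\]

On a proper curve over a finite field, a line bundle of degree zero on every component has finite order. A nonzero multiple of~$y$ therefore lies in the kernel of $\Pic(\sY)\to\Pic(B)$. By the Kummer sequence and proper base change, this map is injective modulo~$\ell$ and surjective on $\ell$-torsion, so its kernel is $\ell$-divisible. Applying $f_*$ proves the lemma.
\end{proof}

\subsection{Torsion cycles}

Let $F$ be the function field of~$\sX$. The tame symbol~$\tau$ and the divisor map form a complex \cite[Proposition~1]{Ka}
\[
K_2(F)\xrightarrow{\ \tau\ }\bigoplus_{y\in\sX^{(1)}}k(y)^*\xrightarrow{\ \dv\ }\bigoplus_{x\in\sX^{(2)}}\Z.
\]
Let $N$ be a power of~$\ell$. Under the Galois symbols modulo~$N$, the maps $\tau$ and $\dv$ correspond, up to sign, to the boundary maps of the localization sequences in \'etale cohomology (see \cite{JSS} and \cite[\S1]{SS}). By the Merkurjev--Suslin theorem~\cite{MS}, the Galois symbol $K_2(F)\to H^2(F,\Z/N\Z(2))$ is onto.

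\begin{lem}
\label{lem:torsion}
The cycle class map $\CH_1(\sX)\{\ell\}\to H^4(\sX,\Zl(2))$ is injective.
\end{lem}

\begin{proof}
The weights of $H^q(\bar A,\Ql(2))$ are at most $q-4$ \cite[Th\'eor\`eme~1]{De}, hence negative for $q\leq3$. So the group $H^3(\sX,\Zl(2))=H^3(A,\Zl(2))$ is finite.

Let $z$ be a $1$-cycle with trivial class such that $Nz=\dv(f)$, where $f\in\bigoplus_yk(y)^*$ and $N$ is a power of~$\ell$. Choose a reduced divisor $Y$ containing the supports of $f$ and~$z$. Choose a closed subset $Z\subset Y$ of pure dimension~$1$, containing the support of~$z$, such that $Y\setminus Z$ is regular and $f$ is a unit on it. Let $\theta\in H^3(\sX\setminus Z,\Zl(2))$ be the Gysin image of the Kummer class of~$f$ in $H^1(Y\setminus Z,\Zl(1))$. In the exact sequence
\[
H^3(\sX,\Zl(2))\to H^3(\sX\setminus Z,\Zl(2))\xrightarrow{\ \partial\ }H^4_Z(\sX,\Zl(2))\to H^4(\sX,\Zl(2)),
\]
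the third group is free on the components of~$Z$, by~(P). With a suitable sign convention, $\partial\theta=\dv(f)=Nz$. By hypothesis $z=\partial\alpha$ for some~$\alpha$, so $\theta-N\alpha$ is torsion. After replacing $(f,N)$ with $(f^e,eN)$ for a power~$e$ of~$\ell$, we have $\theta=N\alpha$.

Since $\theta$ now vanishes modulo~$N$, the Kummer class of~$f$ modulo~$N$ is the residue of an element of $H^2(\sX\setminus Y,\Z/N\Z(2))$. The restriction of this element to~$F$ comes from $K_2(F)$. Comparing residues at all points of codimension~$1$, we find $\beta\in K_2(F)$ and $g\in\bigoplus_yk(y)^*$ with $f=\tau(\beta)g^N$. Hence $Nz=N\dv(g)$. As the group of cycles is torsion-free, $z=\dv(g)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:model}}

Both $\deg$ and the cycle class map factor through $G=\CH_1(\sX)/\Delta$. By Lemma~\ref{lem:degreezero}, the kernel of $\deg:G\to\Z^I$ is the torsion subgroup $G_{\mathrm{tors}}$. This subgroup is $\ell$-primary because $\Delta$ is maximal, and it is the image of $\CH_1(\sX)\{\ell\}$ because $\Delta$ is $\ell$-divisible. By Lemma~\ref{lem:torsion}, it injects into $H^4(\sX,\Zl(2))$ and is therefore finite. Thus $G$ is finitely generated, and $\CH_1(\sX)\hZl=G\otimes\Zl$.

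Choose a transversal $T_i$ for each~$i$. These curves span $G\otimes\Q$, as their degrees span~$\Q^I$. Their cohomology classes are linearly independent over~$\Zl$, since the class of~$T_i$ restricts to the class of a closed point on~$A_i$ and to zero on the other components. The kernel of $\psi_{1,\sX}$ is therefore contained in~$G_{\mathrm{tors}}$, and so it vanishes. \qed

\end{document}
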